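\documentclass[11pt,reqno]{article}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ntt}{Notations}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\mathfrak a}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\vac}{\lvert 0\rangle}
\DeclareMathOperator{\tr}{tr}
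\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Quantization of the Mishchenko--Fomenko subalgebras\\
of an associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite dimensional Lie algebra, the shifts of the coadjoint
invariants along a covector commute under the Poisson bracket. Vinberg
asked whether they come from a commutative subalgebra of the enveloping
algebra. This is known for reductive Lie algebras and for some special
non-reductive families. In this paper, we show that for the Lie algebra of
\emph{any} finite dimensional associative algebra, and for any covector,
the normal ordering sends all shifts of all formal invariants to commuting
elements. We obtain the same result for the Gaudin Hamiltonians. When the
Cartan matrix is symmetric, we also lift every polynomial invariant to the
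center of the affine vertex algebra at the critical level.

\medskip
\noindent{\bf Keywords:} Mishchenko--Fomenko subalgebra, Vinberg's problem,
Quantization, Gaudin model

\noindent{\bf MSC2020:} 17B35, 17B63, 17B80, 17B69
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sect:intro}

This paper is about \emph{Vinberg's quantization problem} for Lie algebras
that need not be reductive. Let $\g$ be a finite dimensional Lie algebra
and let $\xi\in\g^*$. Expand a coadjoint invariant $F$ at $\xi$ into
homogeneous polynomials,
\[
F(\xi+p)=f_0+f_1(p)+f_2(p)+\cdots .
\]
Mishchenko and Fomenko \cite{MF} showed that the \emph{shifts}
$f_m\in S(\g)$ of all invariants Poisson commute. A general Lie algebra
may have very few polynomial invariants. For this reason Bolsinov and Zuev
\cite{BZ} allowed $F$ to be a formal power series at $\xi$ (see also
\cite{Bol}). Let $A_\xi\subset S(\g)$ be the algebra generated by all these
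shifts. Vinberg \cite{Vin} asked, for semisimple $\g$, whether the algebra
of shifts is the associated graded of a commutative subalgebra of $U(\g)$.
The question makes sense for every $\g$, and its main point is whether the
shifts can be lifted to commuting elements.

For the classical Lie algebras and generic $\xi$, such lifts were found by
Nazarov and Olshanski \cite{NO}; see also Tarasov \cite{Tar} for
$\mathfrak{gl}_n$. Later Rybnikov \cite{Ryb} and Feigin, Frenkel and
Toledano Laredo \cite{FFT} treated all simple Lie algebras, by means of the
Gaudin model \cite{FFR} and the center at the critical level \cite{FF}.
Singular covectors in type $A$ were settled by Futorny and Molev
\cite{FM}. Ikeda and Sharygin \cite{IS} proved that for $\mathfrak{gl}_n$
the lifts are produced by a quantum analogue of the derivative along $\xi$.

Much less is known outside the reductive case. Arakawa and Premet
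\cite{AP} solved the problem for centralizers of nilpotent elements whose
invariants form a sufficiently good polynomial algebra. This includes all
centralizers in type $A$, for which explicit formulas are given in
\cite{MY,Mol1}. Molev \cite{Mol2} dealt with the Takiff algebras. These
works rely on a known set of free generators for the polynomial
invariants. For an arbitrary $\g$, Yakimova \cite{Yak} constructed
commutative subalgebras of $U(\g)$ of maximal transcendence degree, but
they are not required to contain lifts of the shifts. As far as we know,
the problem has remained open for general Lie algebras, and also for the
Lie algebras of associative algebras.

We treat the latter class in full, and we need no information on the
invariants. The method has a loose parallel in the biquantization of the necklace
Lie bialgebra, due to Chen, Huang, Liu and Zhang \cite{CHLZ}, who built on
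Schedler \cite{Sch} and Turaev \cite{Tur}. There the order of noncommuting
letters is recorded by \emph{heights}. An exchange of heights produces two
kinds of terms, which either \emph{merge} two words or \emph{split} one,
and the two kinds are kept apart and analyzed separately. We make a similar
separation when the heights of two whole invariants are exchanged. The
merging terms add up to a change of variables, which the invariants do not
notice. The splitting terms add up to a quotient of two determinants, and
we show that it acts on the invariants as the constant $1$.

\subsection{Main result}

Let $B$ be a finite dimensional associative algebra over a field $k$ of
characteristic zero, and let $\g$ be $B$ with the commutator bracket. For
every associative algebra $\la$ there is a \emph{normal ordering} map
$\cN\colon S(\la)\to U(\la)$. It is determined by
\[
\sum_{m\geq0}\frac{\eps^m}{m!}\,\cN(b^{\cdot m})
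=\exp\Big(\eps\,\iota(b)-\frac{\eps^2}{2}\,\iota(b^2)
+\frac{\eps^3}{3}\,\iota(b^3)-\cdots\Big),\qquad b\in\la .
\]
Here $\iota\colon\la\to U(\la)$ is the inclusion, $b^m$ is the power in
$\la$, and $b^{\cdot m}$ is the power in $S(\la)$. Besides its shifts $f_m$,
a formal invariant $f$ has \emph{Gaudin Hamiltonians}
$f^{[m]}\in S(\g[t])$; see Definition~\ref{def:gaudin} below.

\begin{theorem}\label{main}
Let $B$ be a finite dimensional associative algebra, let $\xi\in\g^*$, and
let $f,g$ be formal invariants at $\xi$. Then for all $m,n\geq0$:
\begin{enumerate}[label=\rm(\arabic*),noitemsep]
\item $[\,\cN(f_m),\cN(g_n)\,]=0$ in $U(\g)$;
\item $[\,\cN(f^{[m]}),\cN(g^{[n]})\,]=0$ in $U(\g[t])$.
\end{enumerate}
\end{theorem}

Let $\cA_\xi\subset U(\g)$ be the subalgebra generated by all the elements
$\cN(f_m)$.

\begin{corollary}\label{cor:main}
The algebra $\cA_\xi$ is commutative, and $\gr\cA_\xi\supset A_\xi$.
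Moreover:
\begin{enumerate}[label=\rm(\arabic*),noitemsep]
\item If $A_\xi$ is a maximal Poisson commutative subalgebra, then
$\gr\cA_\xi=A_\xi$.
\item If a set of shifts generates a polynomial algebra $A'$, then
$A'=\gr\cA'$ for a subalgebra $\cA'\subset\cA_\xi$. This applies to
$A'=A_\xi$ whenever $A_\xi$ is a polynomial algebra.
\end{enumerate}
\end{corollary}

In particular, every integrable system on $\g^*$ obtained by the shift of
argument has a quantization with the same number of independent integrals.
The theorem covers the following Lie algebras, among others:
\begin{itemize}[noitemsep]
\item[$-$] parabolic and seaweed subalgebras of $\mathfrak{gl}_n$, and the
Lie algebras of incidence algebras;
\item[$-$] the centralizer in $\mathfrak{gl}_n$ of any set of matrices, and
the endomorphism algebra of any finite dimensional representation of a
quiver;
\item[$-$] $\mathfrak{gl}_n\otimes C$ for any finite dimensional
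commutative algebra $C$.
\end{itemize}

Under one more assumption we also get a Feigin--Frenkel type theorem. For
$F\in S(\g)$, let $F[-1]$ be its image under the substitution
$b\mapsto bt^{-1}$.

\begin{theorem}\label{thm:FF}
Suppose that $B$ is unital and that its Cartan matrix, taken over the
algebraic closure of $k$, is symmetric. Then for every $F\in S(\g)^\g$ the
vector $\cN(F[-1])\vac$ in the vacuum module at the critical level is
annihilated by $\g[t]$.
\end{theorem}

The assumption holds for all symmetric algebras, for the centralizer of a
matrix, and for $\Mat_n\otimes C$ with $C$ commutative. Such vectors were
previously constructed for $\mathfrak{gl}_n$ \cite{FF,CT,CM}, for
centralizers \cite{AP,Mol1} and for Takiff algebras \cite{Mol2}.

We point out two limits of our results. The proofs use the associative
product, so Vinberg's problem for an arbitrary Lie algebra remains open.
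Also, outside the two cases of Corollary~\ref{cor:main}, we prove only the
inclusion $\gr\cA_\xi\supset A_\xi$.

\subsection{Organization of the paper}

Section~\ref{sect:prelim} recalls formal invariants and the normal
ordering. In Section~\ref{sect:merge} we state the theorem on the exchange
of heights and handle its merging part. Section~\ref{sect:split} handles
the splitting part and completes its proof. Theorem~\ref{thm:FF} is proved
in Section~\ref{sect:FF}. In Section~\ref{sect:proof} we deduce
Theorem~\ref{main} and Corollary~\ref{cor:main}, and give two examples.

\begin{ntt}
We identify the vector spaces $\g$ and $B$, and fix a basis $\{e_i\}$. For
$u\in B$, we write $L_u$ and $R_u$ for the left and right multiplications
by $u$; note that $R_{uv}=R_vR_u$. Traces and determinants of such
operators are taken on $B$. The completed symmetric algebra is
$\widehat S(\g)=\prod_m S^m(\g)$. For $\lambda\in\g^*$, the derivation of
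$\widehat S(\g)$ that extends $\lambda$ is denoted by $\partial_\lambda$.
The ring of polynomial functions on $B$ is $k[B]$, and
$x=\sum_ie_i\otimes x^i\in B\otimes k[B]$ is the tautological element. The
two tautological elements of $B\otimes k[B\times B]$ are $x$ and $y$.
\end{ntt}

\section{Formal invariants and the normal ordering}\label{sect:prelim}

This section collects the basic notions. In Section~\ref{sec:formal} we
view formal invariants as linear functionals on $k[B]$. In
Section~\ref{sec:normal} we describe how normally ordered elements are
multiplied.

\subsection{Formal invariants}\label{sec:formal}

\begin{definition}[{cf.\ Bolsinov--Zuev \cite{BZ}}]\label{def:formal}
For $\eta\in\g$, let $X_\eta$ be the continuous derivation of
$\widehat S(\g)$ such that $X_\eta(b)=[\eta,b]+\xi([\eta,b])$ for $b\in\g$.
A series $f=\sum_mf_m$, with $f_m\in S^m(\g)$, is a \emph{formal invariant
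at $\xi$} if $X_\eta f=0$ for all $\eta\in\g$. Its components $f_m$ are
called \emph{shifts}.
\end{definition}

The Taylor series at $\xi$ of a polynomial invariant, or of a rational
invariant defined at $\xi$, is a formal invariant. A polynomial invariant
is itself a formal invariant at $0$.

\begin{definition}\label{def:gaudin}
Put $\rho_u:=u/(1-ut)\in k[t][[u]]$. The substitution $b\mapsto b\rho_u$
sends $f\in\widehat S(\g)$ to a series $\sum_mu^mf^{[m]}$ with
$f^{[m]}\in S(\g[t])$. If $f$ is a formal invariant, then the $f^{[m]}$ are
its \emph{Gaudin Hamiltonians}.
\end{definition}

Setting $t=0$ turns $f^{[m]}$ into $f_m$. More generally, evaluate $t$ at
points $z_1,\dots,z_r$ and put $z=1/u$. Then the series becomes the
expansion at $z=\infty$ of $F\big(\xi+\sum_ip_i/(z-z_i)\big)$, which is the
usual generating function of the Gaudin model.

The pairing
$\langle b_1\cdots b_m,\varphi\rangle
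:=(\partial_{b_1}\cdots\partial_{b_m}\varphi)(0)$
identifies $\widehat S(\g)$ with the full linear dual of $k[B]$. For
$\eta\in B$, let $v_\eta$ be the derivation of $k[B]$ such that
$v_\eta x=[\eta,x]$. The transpose of $v_\eta$ is $\ad\eta$, and the
transpose of the multiplication by $\lambda(x)$ is $\partial_\lambda$.
Hence $f$ is a formal invariant at $\xi$ if and only if
\begin{equation}\label{eq:inv}
\big\langle f,\;v_\eta\varphi+\xi([\eta,x])\,\varphi\big\rangle=0
\qquad\text{for all }\eta\in B,\ \varphi\in k[B].
\end{equation}
We also allow $\eta$ to depend on $x$. For
$\eta=\sum_ie_i\otimes\eta^i\in B\otimes k[B]$, put
\[
v_\eta:=\sum_i\eta^i\,v_{e_i},\qquad
\dv\eta:=\sum_iv_{e_i}(\eta^i).
\]
Thus $\dv\eta$ is the trace of the linear map $\zeta\mapsto v_\zeta\eta$.

\begin{lemma}[Integration by parts]\label{lem:parts}
If $f$ is a formal invariant at $\xi$, then for all $\eta\in B\otimes k[B]$
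and $\varphi\in k[B]$,
\[
\Big\langle f,\;v_\eta\varphi+\big(\dv\eta+\xi([\eta,x])\big)\varphi
\Big\rangle=0 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:inv} to $e_i$ and $\eta^i\varphi$, and sum over $i$.
\end{proof}

By linearity, the lemma remains valid when $\eta$ and $\varphi$ depend on
further polynomial or formal variables, and when $\varphi$ is vector
valued.

\subsection{Heights and the normal ordering}\label{sec:normal}

Let $\la$ be an associative algebra, possibly non-unital or infinite
dimensional. We regard a monomial in $U(\la)$ as a collection of letters
with distinct heights, the lowest letter being written on the left. The
defining relation
\[
\iota(b)\iota(b')-\iota(b')\iota(b)=\iota(bb')-\iota(b'b)
\]
plays the role of the skein relation in \cite{Sch,CHLZ}: two adjacent
heights can be exchanged at the cost of merging the two letters.

\begin{definition}\label{def:normal}
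For a commutative $k$-algebra $R$ and $w\in\eps(\la\otimes R)[[\eps]]$, put
\[
\Theta(w):=\exp\big(\iota(\log(1+w))\big)\in(U(\la)\otimes R)[[\eps]].
\]
For $b\in\la$, the coefficient of $\eps^m$ in $\Theta(\eps b)$ is
homogeneous of degree $m$ in $b$. By polarization there is a unique linear
map $\cN\colon S(\la)\to U(\la)$ such that $\Theta(w)=\cN(e^w)$ for all
$w$, where $e^w$ is computed in the symmetric algebra. We call $\cN$ the
\emph{normal ordering}.
\end{definition}

For $\la=\Mat_n$ this map is familiar from the Capelli identities; it is
the special symmetrization of Olshanski \cite{Ols}. In low degrees we have
$\cN(b)=\iota(b)$ and $\cN(b\cdot b')=\iota(b)\iota(b')-\iota(bb')$. If
$F\in S^m(\la)$, then $\cN(F)$ has filtration degree at most $m$ and symbol
$F$. The map $\cN$ is natural with respect to homomorphisms of associative
algebras.

\begin{lemma}\label{lem:product}
For $w,w'\in\eps(\la\otimes R)[[\eps]]$ we have
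$\Theta(w)\Theta(w')=\Theta(w+w'+ww')$.
\end{lemma}

\begin{proof}
We have $(1+w)(1+w')=1+w+w'+ww'$. Hence $\log(1+w+w'+ww')$ is the
Campbell--Hausdorff series of $\log(1+w)$ and $\log(1+w')$. It remains to
use that $\iota$ is a homomorphism of Lie algebras.
\end{proof}

So, when one normally ordered element is placed above another, the result
is a sum over all ways of merging lower letters with upper letters. If the
two heights are exchanged, then $ww'$ is replaced by $w'w$. We have to show
that formal invariants do not see this replacement.

\section{The exchange of heights: the merging part}\label{sect:merge}

In this section and the next one, $k$ is algebraically closed, $B$ is
unital, and $f,g$ are formal invariants at $\xi$. We first state the
exchange theorem, and then reduce it to a statement about two determinants.
The main result of this section is Proposition~\ref{prop:jacobian}.

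Put $\cP:=k[B\times B][[\tau]]$. We pair $f$ with the variable $x$ and $g$
with the variable $y$, which gives a $k[[\tau]]$-linear map
$\langle f\otimes g,-\rangle\colon\cP\to k[[\tau]]$. Elements of
$B\otimes\cP$ can be substituted for $x$ and $y$ in any $\varphi\in\cP$,
one power of $\tau$ at a time. Set
\[
\mu(x,y):=(x+\tau xy,\;y-\tau xy),\qquad
\mu^{\op}(x,y):=(x+\tau yx,\;y-\tau yx).
\]

\begin{theorem}[Exchange of heights]\label{thm:exchange}
For every $\varphi\in k[B\times B]$ we have, in $k[\tau]$,
\[
\big\langle f\otimes g,\;\varphi(\mu(x,y))\big\rangle
=\big\langle f\otimes g,\;\varphi(\mu^{\op}(x,y))\big\rangle .
\]
\end{theorem}

\noindent The proof will be completed at the end of
Section~\ref{sect:split}.

\subsection{A change of variables}

Define elements of $B\otimes\cP$ by
\begin{equation}\label{eq:M}
M:=1+\tau(y-x),\qquad x':=M^{-1}xM,\qquad y':=M^{-1}yM .
\end{equation}
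The next lemma is a form of the noncommutative Vieta formula of Gelfand and
Retakh \cite{GR}. It also underlies the Yang--Baxter maps that come from
refactorizing matrix polynomials \cite{Ves}.

\begin{lemma}\label{lem:vieta}
We have $x'-x=y'-y$ and $\mu(x,y')=\mu^{\op}(x',y)$.
\end{lemma}

\begin{proof}
Since $M$ commutes with $y-x$, we have $y'-x'=y-x$. This is the first
equality, and it also gives $1+\tau y'=M+\tau x'$. Using $xM=Mx'$ we
compute
\[
x+\tau xy'=x(M+\tau x')=(M+\tau x)x'=x'+\tau yx' .
\]
So the first components of $\mu(x,y')$ and $\mu^{\op}(x',y)$ agree. The
sums of their two components are $x+y'$ and $x'+y$, which agree as well.
\end{proof}

\subsection{The Jacobian}

We next determine how $f\otimes g$ behaves under the substitutions
$y\mapsto y'$ and $x\mapsto x'$. The idea of deforming a conjugation to the
identity, and tracking the divergence on the way, goes back to Kashiwara
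and Vergne \cite{KV}. Put
\begin{equation}\label{eq:J}
J:=\frac{\det(1+\tau L_y-\tau R_x)}{\det R_M},\qquad
J':=\frac{\det(1+\tau R_y-\tau L_x)}{\det R_M},\qquad
E:=\exp\xi(y'-y).
\end{equation}
All three lie in $1+\tau\cP$. By Lemma~\ref{lem:vieta} we also have
$E=\exp\xi(x'-x)$.

\begin{proposition}\label{prop:jacobian}
For every $\varphi\in\cP$,
\[
\big\langle f\otimes g,\;\varphi(x,y)\big\rangle
=\big\langle f\otimes g,\;JE\,\varphi(x,y')\big\rangle
=\big\langle f\otimes g,\;J'E\,\varphi(x',y)\big\rangle .
\]
\end{proposition}

\begin{proof}
Interchange $x$ with $y$ and $f$ with $g$, and replace $\tau$ by $-\tau$.
This fixes $M$ and $E$ and interchanges $J$ with $J'$. So it suffices to
prove the first equality. By $k[[\tau]]$-linearity and continuity, we may
assume that $\varphi$ does not depend on $\tau$.

In this proof, $v_\eta$ and $\dv$ refer to the variable $y$. Put
\[
T:=L_y-R_x,\qquad S:=1+\tau T,\qquad a:=-S^{-1}(y-x),\qquad
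\Lambda:=1+\tau a .
\]
The definition of $a$ says that $a+\tau(ya-ax)+y-x=0$, that is,
\begin{equation}\label{eq:sylvester}
a+y\Lambda-\Lambda x=0 .
\end{equation}
Consider the derivation $\cD:=\partial_\tau-v_a$ of $\cP$. It acts on the
algebra $B\otimes\cP$, with $\cD x=0$ and $\cD y=-[a,y]$. We divide the
argument into four steps.

\smallskip
\noindent\textbf{Step 1: Show $\cD M=-aM$ and $\cD y'=0$.}
\smallskip

By the definition of $a$,
\[
\cD M=y-x-\tau[a,y]=(-a-\tau ya+\tau ax)-\tau ay+\tau ya=-aM .
\]
It follows that $\cD(M^{-1})=M^{-1}a$, and hence
\[
\cD y'=M^{-1}\big(ay-[a,y]-ya\big)M=0 .
\]

\smallskip
\noindent\textbf{Step 2: Compute $\dv a$.}
\smallskip

Let $\zeta\in B$. Applying $v_\zeta$ to the equation $Sa=-(y-x)$ gives
$S(v_\zeta a)=-[\zeta,y]\Lambda$. On the other hand, by
\eqref{eq:sylvester},
\[
S(\zeta a)+T\zeta=\zeta(a-\Lambda x)+y\zeta\Lambda
=-\zeta y\Lambda+y\zeta\Lambda=-[\zeta,y]\Lambda .
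\]
Therefore $v_\zeta a=\zeta a+S^{-1}T\zeta$. Taking the trace in $\zeta$, we
get
\begin{equation}\label{eq:diva}
\dv a=\tr R_a+\tr(S^{-1}T).
\end{equation}

\smallskip
\noindent\textbf{Step 3: Show $\cD\log(JE)=\dv a+\xi([a,y])$.}
\smallskip

For $\zeta\in B$ we have $v_\zeta S=\tau L_{[\zeta,y]}=[L_\zeta,S]$, because
$L_\zeta$ commutes with $R_x$. Hence $v_\zeta\det S=0$, and
\[
\cD\log\det S=\partial_\tau\log\det S=\tr(S^{-1}T).
\]
By Step~1, $\cD R_M=-R_MR_a$, so $\cD\log\det R_M=-\tr R_a$. With
\eqref{eq:diva}, these two formulas give $\cD\log J=\dv a$. Again by
Step~1, $\cD\log E=-\xi(\cD y)=\xi([a,y])$.

\smallskip
\noindent\textbf{Step 4: Integrate by parts.}
\smallskip

Put $\Phi:=JE\,\varphi(x,y')$. By Step~1 we have $\cD\varphi(x,y')=0$. So
Step~3 yields
\[
\partial_\tau\Phi=v_a\Phi+\big(\dv a+\xi([a,y])\big)\Phi .
\]
By Lemma~\ref{lem:parts}, applied to $g$, the right side pairs to zero with
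$f\otimes g$. Thus $\langle f\otimes g,\Phi\rangle$ does not depend on
$\tau$. Its value at $\tau=0$ is $\langle f\otimes g,\varphi(x,y)\rangle$,
as desired.
\end{proof}

\section{The exchange of heights: the splitting part}\label{sect:split}

By Lemma~\ref{lem:vieta} and Proposition~\ref{prop:jacobian}, the only
remaining difference between the two orders of the heights is the quotient
$J'/J$. In this section we show that it acts trivially on $f\otimes g$. The
main result of this section is Proposition~\ref{prop:split}.

\subsection{The splitting form}

\begin{definition}\label{def:Omega}
The \emph{splitting form} of $B$ is the skew-symmetric bilinear form
\[
\Omega(u,v):=\tr(L_uR_v)-\tr(R_uL_v),\qquad u,v\in B .
\]
\end{definition}

The name has the following origin. The divergence of a word is computed by
removing one letter and cutting the word into two pieces $u$ and $v$, which
then contribute $\tr(L_uR_v)$. The same cut defines the necklace cobracket
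\cite{Sch,CHLZ}; see \cite{AKKN} for the general relation between the
cobracket and the divergence.

Expanding the logarithms of the determinants in \eqref{eq:J}, and using
that left and right multiplications commute, we find
\begin{equation}\label{eq:ratio}
\log\frac{J'}{J}=\sum_{m+n\geq1}
\frac{(-1)^{n-1}\tau^{m+n}}{m+n}\binom{m+n}{m}\,\Omega(x^m,y^n).
\end{equation}

Let $V_1,\dots,V_r$ be the simple $B$-modules, let $\tr_i\colon B\to k$ be
their characters, and put
\[
\mathbf t:=(\tr_1,\dots,\tr_r)\colon B\to k^r .
\]
The \emph{Cartan matrix} $(c_{ij})$ records the multiplicity of
$V_i\otimes V_j^*$ as a composition factor of the bimodule $B$. Computing
the trace along a composition series gives
$\tr(L_uR_v)=\sum_{i,j}c_{ij}\tr_i(u)\tr_j(v)$. Hence
\begin{equation}\label{eq:cartan}
\Omega(u,v)=\omega(\mathbf t(u),\mathbf t(v)),
\end{equation}
where $\omega$ is the form on $k^r$ with matrix $(c_{ij}-c_{ji})$. In
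particular, $\Omega=0$ if the Cartan matrix is symmetric. In general we
have the following.

\begin{proposition}\label{prop:split}
For all $m,n\geq0$ and $\varphi\in\cP$,
\[
\big\langle f\otimes g,\;\Omega(x^m,y^n)\,\varphi\big\rangle=0 .
\]
\end{proposition}

\subsection{Vanishing of the splitting part}

We need two lemmas. The first one comes from a study of the generic
stabilizer, in the spirit of Duflo and Vergne \cite{DV}.

\begin{lemma}\label{lem:isotropic}
There is a subspace $W\subset k^r$ with the following properties.
\begin{enumerate}[label=\rm(\arabic*),noitemsep]
\item $\mathbf t(1)\in W$, and $\omega$ vanishes on $W\times W$.
\item If $\lambda\in(k^r)^*$ vanishes on $W$, then
$\partial_{\lambda\circ\mathbf t}f=0$ for every formal invariant $f$ at
$\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $\widehat S(\g)$,
and put $B_K:=B\otimes K$. Let $p\colon B_K\to K$ be the $K$-linear map such
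that $p(b)=\xi(b)+b\in\widehat S(\g)$ for $b\in B$. Consider
\[
B_p:=\{u\in B_K\mid p(u\eta)=p(\eta u)\text{ for all }\eta\in B_K\}.
\]
This is a unital subalgebra, since $p(uv\eta)=p(v\eta u)=p(\eta uv)$ for
$u,v\in B_p$. Let $C$ be its center.

We first show that $C$ contains the differentials of the invariants. Write
$\partial_i=\partial/\partial e_i$. For a formal invariant $f$, put
$df:=\sum_ie_i\otimes\partial_if\in B_K$. The equation $X_\eta f=0$ reads
\[
\sum_ip([\eta,e_i])\,\partial_if=0,
\]
that is, $p([\eta,df])=0$. Hence $df\in B_p$. Now apply $\partial_j$ to the
displayed equation, multiply by $e_j$, and sum over $j$. We get
\[
[\eta,df]+\sum_{i,j}e_j\otimes p([\eta,e_i])\,\partial_i\partial_jf=0 .
\]
This identity is linear in $\eta$, so it holds for all $\eta\in B_K$. For
$\eta\in B_p$ its second term vanishes. Thus $df\in C$.

We next show that $\Omega(u,v)=0$ for $u,v\in C$. The operators $L_uR_v$ and
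$R_uL_v$ preserve $B_p$, and there both act as the multiplication by $uv$.
The quotient $B_K/B_p$ carries the nondegenerate skew-symmetric form
$(\eta,\zeta):=p([\eta,\zeta])$. For $u\in B_p$,
\[
(u\eta,\zeta)=p(u\eta\zeta)-p(\zeta u\eta)
=p(\eta\zeta u)-p(\zeta u\eta)=(\eta,\zeta u).
\]
So $L_u$ and $R_u$ are adjoint to each other on the quotient. Then $L_uR_v$
is adjoint to $L_vR_u=R_uL_v$, and the two operators have the same trace
there. Adding the traces on $B_p$ and on $B_K/B_p$ proves the claim.

Finally, $C$ is a finite dimensional commutative algebra over an
algebraically closed field. Hence it is spanned by idempotents and
nilpotent elements. The map $\mathbf t$ kills nilpotent elements and sends
idempotents to vectors with integer entries. Let $W\subset k^r$ be the span
of these integer vectors, so that $\mathbf t(C)=W\otimes K$. Then (1)
follows from $1\in C$ and \eqref{eq:cartan}. Part (2) follows from
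$\partial_{\lambda\circ\mathbf t}f=\lambda(\mathbf t(df))$ and $df\in C$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $\lambda\in(k^r)^*$ vanish on $W$, and put
$\chi:=\lambda\circ\mathbf t$. Then $\langle f,\chi(x^m)\varphi\rangle=0$
for every formal invariant $f$ at $\xi$, every $m\geq0$ and every
$\varphi\in k[B]$.
\end{lemma}

\begin{proof}
The cases $m=0$ and $m=1$ are parts (1) and (2) of
Lemma~\ref{lem:isotropic}. For $m\geq2$, let $D_m$ be the derivation of
$k[B]$ such that $D_mx=x^m$. For $\eta\in B$ it commutes with $v_\eta$,
since both $D_mv_\eta x$ and $v_\eta D_mx$ equal $[\eta,x^m]$. Conjugating
by $e^{\xi(x)}$, we see that the operators
\[
\widetilde D_m:=D_m+\xi(x^m)\qquad\text{and}\qquad v_\eta+\xi([\eta,x])
\]
on $k[B]$ commute as well. So by \eqref{eq:inv}, the functional
$\widetilde f\colon\varphi\mapsto\langle f,\widetilde D_m\varphi\rangle$ is
again a formal invariant at $\xi$. Since
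$[\widetilde D_m,\chi(x)]=\chi(x^m)$, we have
\[
\langle f,\chi(x^m)\varphi\rangle
=\langle\widetilde f,\chi(x)\varphi\rangle
-\langle f,\chi(x)\widetilde D_m\varphi\rangle .
\]
Both terms on the right vanish by the case $m=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Since $\omega$ vanishes on $W\times W$, it is a sum of tensors
$\lambda\otimes\lambda'$ in which $\lambda$ or $\lambda'$ vanishes on $W$.
By \eqref{eq:cartan}, $\Omega(x^m,y^n)$ is then a sum of products
$\lambda(\mathbf t(x^m))\,\lambda'(\mathbf t(y^n))$. Apply
Lemma~\ref{lem:powers} to $f$ in the first case and to $g$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
Put $\Psi:=\varphi(\mu(x,y'))$. By Lemma~\ref{lem:vieta}, it also equals
$\varphi(\mu^{\op}(x',y))$. Applying Proposition~\ref{prop:jacobian} to
$\varphi\circ\mu$ and to $\varphi\circ\mu^{\op}$, we obtain
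\begin{align*}
\big\langle f\otimes g,\;\varphi(\mu(x,y))\big\rangle
&=\big\langle f\otimes g,\;JE\,\Psi\big\rangle,\\
\big\langle f\otimes g,\;\varphi(\mu^{\op}(x,y))\big\rangle
&=\big\langle f\otimes g,\;J'E\,\Psi\big\rangle .
\end{align*}
By \eqref{eq:ratio}, the coefficient of each power of $\tau$ in $J'-J$ lies
in the ideal of $k[B\times B]$ generated by the $\Omega(x^m,y^n)$. So the
two right sides are equal by Proposition~\ref{prop:split}.
\end{proof}

\section{The center at the critical level}\label{sect:FF}

In this section, we prove Theorem~\ref{thm:FF}. This time a single letter
is moved past a normally ordered invariant, and the splitting term is
cancelled by the level.

The \emph{critical level} of $\g$ is the invariant form
$\kappa(u,c):=-\frac12\tr(\ad u\,\ad c)$. The affine Lie algebra at this
level has the bracket
\[
[X,Y]=[X,Y]_0+\Res_{t=0}\kappa(\partial_tX,Y),\qquad X,Y\in\g[t,t^{-1}],
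\]
where $[-,-]_0$ is the pointwise bracket and the central element is set to
$1$. The \emph{vacuum module} is generated by a vector $\vac$ with
$\g[t]\vac=0$. It is free of rank one over $U(t^{-1}\g[t^{-1}])$, and we use
the normal ordering of the associative algebra $t^{-1}B[t^{-1}]$.

\begin{proof}[Proof of Theorem \ref{thm:FF}]
We may assume that $k$ is algebraically closed and that $F$ is homogeneous.
By \eqref{eq:cartan} we have $\Omega=0$. In particular, $\tr L_u=\tr R_u$
for all $u$, as $\Omega(u,1)=0$. Expanding
$\tr\big((L_u-R_u)(L_c-R_c)\big)$ now gives
\begin{equation}\label{eq:level}
\kappa(u,c)=\tr(L_uR_c)-\tr R_{uc}.
\end{equation}

Put $w:=\eps x$, $\gamma:=1+w/t$, $\ell:=\log\gamma$ and
$\Theta:=\Theta(w/t)$. Then
\[
\langle F,\Theta\rangle=\eps^{\deg F}\,\cN(F[-1]).
\]
Fix $X=ct^m$ with $c\in B$ and $m\geq0$, and put $u:=(-w)^m$ and $\eta:=uc$.

We compute $\Theta^{-1}X\Theta=e^{-\ad\ell}X$. As $\partial_t\ell$ commutes
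with $\ell$ in $B$, and $\kappa$ is invariant, we have
$\kappa(\partial_t\ell,[\ell,Y]_0)=0$ for every $Y$. So only the first
commutator contributes a central term. Since
$\partial_t\ell=\sum_{n\geq1}(-w)^nt^{-n-1}$ and $\kappa(1,c)=0$, we get
\[
\Theta^{-1}X\Theta=\gamma^{-1}X\gamma-\kappa(u,c).
\]
Next, we have
\[
\gamma^{-1}X\gamma=ct^m+t^m(t+w)^{-1}[c,w],
\]
and $t^m(t+w)^{-1}-(t+w)^{-1}u$ is a polynomial in $t$. Hence, modulo
$\g[t]$,
\[
\gamma^{-1}X\gamma\equiv(t+w)^{-1}u\,[c,w]=\gamma^{-1}t^{-1}[\eta,w].
\]
On the other hand, Lemma~\ref{lem:product} over the dual numbers shows that
\[
v_\eta\Theta=\Theta\cdot\iota\big(\gamma^{-1}t^{-1}[\eta,w]\big).
\]
Putting these formulas together, we obtain
\[
X\,\Theta\vac=\big(v_\eta-\kappa(u,c)\big)\Theta\vac .
\]
For $\zeta\in B$ we have $v_\zeta\eta=[\zeta,u]c$. Therefore, by
\eqref{eq:level},
\[
\dv\eta=\tr R_{uc}-\tr(L_uR_c)=-\kappa(u,c).
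\]
Thus $X\,\Theta\vac=(v_\eta+\dv\eta)\Theta\vac$. By Lemma~\ref{lem:parts}
with $\xi=0$, this pairs to zero with $F$, which means that
$X\,\cN(F[-1])\vac=0$.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

We now put the preceding results together.

\begin{proof}[Proof of Theorem \ref{main}]
Extension of scalars preserves formal invariants and commutes with $\cN$,
so we may assume that $k$ is algebraically closed. We may also assume that
$B$ is unital. Indeed, adjoin a unit and extend $\xi$ by $\xi(1)=0$. Then
$f$ and $g$ remain formal invariants, and the enveloping algebras embed
into the new ones compatibly with $\cN$.

We prove (2) first. Choose distinct nonzero scalars $u,v\in k$, and put
\[
\rho:=\rho_{\eps u},\qquad \rho':=\rho_{\eps v},\qquad
\tau:=\frac{\eps uv}{u-v}.
\]
A direct computation gives $\rho\rho'=\tau(\rho-\rho')$. Consider
\[
\Phi(x,y):=\Theta(x\rho+y\rho')\in
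\big(U(\g[t])\otimes k[B\times B]\big)[[\eps]] .
\]
Since $x\rho+y\rho'+xy\rho\rho'=(x+\tau xy)\rho+(y-\tau xy)\rho'$,
Lemma~\ref{lem:product} gives
\[
\Theta(x\rho)\,\Theta(y\rho')=\Phi(\mu(x,y)).
\]
In the same way,
\[
\Theta(y\rho')\,\Theta(x\rho)=\Phi(\mu^{\op}(x,y)).
\]
The coefficient of each power of $\eps$ in $\Phi$ is a polynomial in $x$
and $y$ with values in $U(\g[t])$. Apply Theorem~\ref{thm:exchange} to these
polynomials, and substitute the above value of $\tau$. We conclude that the
two series
\[
\big\langle f,\Theta(x\rho)\big\rangle=\sum_m(\eps u)^m\,\cN(f^{[m]}),
\qquad
\big\langle g,\Theta(y\rho')\big\rangle=\sum_n(\eps v)^n\,\cN(g^{[n]})
\]
commute. So for every $d\geq0$,
\[
\sum_{m+n=d}u^mv^n\,\big[\,\cN(f^{[m]}),\cN(g^{[n]})\,\big]=0 .
\]
This holds for all distinct nonzero $u$ and $v$, and hence each commutator
vanishes.

The map $B[t]\to B$ given by $t\mapsto0$ is a homomorphism of associative
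algebras, and it sends $f^{[m]}$ to $f_m$. So (1) follows from (2) and the
naturality of $\cN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem~\ref{main} the algebra $\cA_\xi$ is commutative, so $\gr\cA_\xi$
is Poisson commutative. It contains the symbols $f_m$ of the elements
$\cN(f_m)$, and hence it contains $A_\xi$. This also proves (1).

For (2), choose a minimal generating set of $A'$ among the given shifts.
They are homogeneous and $A'$ is a polynomial algebra, so the chosen shifts
are algebraically independent. Let $\cA'$ be generated by their images
under $\cN$. It is spanned by the monomials in these images, and the
symbols of those monomials form a basis of $A'$. Hence $\gr\cA'=A'$.
\end{proof}

We close with two examples in which the invariants are not polynomial and
the splitting form is nonzero. In both, $e_{ij}$ denotes a matrix unit and
$E_{ij}:=\iota(e_{ij})$.

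\begin{example}\label{ex:borel}
Let $B$ be the algebra of upper triangular $3\times3$ matrices. It has the
rational invariant $F=e_{22}-e_{12}e_{23}/e_{13}$, where the products are
taken in $S(\g)$. Let $\xi$ take the value $1$ on $e_{13}$ and $0$ on the
other matrix units. The shifts of $F$ are
\[
f_1=e_{22},\qquad f_m=-e_{12}\,e_{23}\,(-e_{13})^{m-2}\quad(m\geq2).
\]
In $B$ we have
\[
1+\alpha e_{12}+\beta e_{23}+\gamma e_{13}
=(1+\beta e_{23})(1+\alpha e_{12})(1+\gamma e_{13}).
\]
So Lemma~\ref{lem:product} gives
\[
\cN(f_1)=E_{22},\qquad \cN(f_m)=-E_{23}E_{12}(-E_{13})^{m-2}\quad(m\geq2),
\]
and these elements do commute. Here $c_{ij}-c_{ji}$ is the sign of $j-i$,
and the space $W$ of Lemma~\ref{lem:isotropic} is spanned by $(1,1,1)$ and
$(0,1,0)$.
\end{example}

\begin{example}\label{ex:parabolic}
Let $B\subset\Mat_{2n}$ consist of the block upper triangular matrices with
two diagonal blocks of size $n$. Form the $n\times n$ matrices
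\[
\mathbf A=(e_{ij}),\qquad \mathbf D=(e_{n+i,n+j}),\qquad
\mathbf V=(e_{i,n+j})
\]
with entries in $S(\g)$. The nilradical annihilates the entries of
$\mathbf V$ and of $\mathbf{AV}+\mathbf{VD}$. The Levi subalgebra acts on
these two matrices in the same way. Hence the coefficients in $z$ of
\[
\det(\mathbf{AV}+\mathbf{VD}-z\mathbf V)\big/\det\mathbf V
\]
are rational invariants. For every $\xi$ at which $\det\mathbf V$ is
nonzero, Theorem~\ref{main} shows that the normal orderings of all their
Taylor coefficients at $\xi$ commute in $U(\g)$.
\end{example}

\begin{remark}[Where is the associativity used?]\label{rem:why}
It is used twice. First, the coordinate $1+x$ on the formal group makes the
product formula of Lemma~\ref{lem:product} quadratic. The merging terms can
then be summed in closed form by Lemma~\ref{lem:vieta}. Second, the generic
stabilizer is an associative subalgebra, so its center is spanned by
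idempotents modulo nilpotent elements. This is what confines the
differentials of all invariants to one isotropic subspace $W$, defined over
$k$. We do not know a substitute for either fact in a general Lie algebra.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, The
Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne
problem, Adv. Math. 326 (2018).

\bibitem{AP} T. Arakawa and A. Premet, Quantizing Mishchenko--Fomenko
subalgebras for centralizers via affine $W$-algebras, Trans. Moscow Math.
Soc. 78 (2017).

\bibitem{Bol} A. Bolsinov, Some remarks about Mishchenko--Fomenko
subalgebras, J. Algebra 483 (2017).

\bibitem{BZ} A. Bolsinov and K. Zuev, A formal Frobenius theorem and
argument shift, Math. Notes 86 (2009).

\bibitem{CHLZ} X. Chen, M. Huang, M. Liu and J. Zhang, Biquantization of
the necklace Lie bialgebra, arXiv preprint, April 2026.

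\bibitem{CM} A. Chervov and A. Molev, On higher-order Sugawara operators,
Int. Math. Res. Not. (2009), no.~9.

\bibitem{CT} A. Chervov and D. Talalaev, Quantum spectral curves, quantum
integrable systems and the geometric Langlands correspondence,
arXiv:hep-th/0604128.

\bibitem{DV} M. Duflo and M. Vergne, Une propri\'et\'e de la
repr\'esentation coadjointe d'une alg\`ebre de Lie, C. R. Acad. Sci. Paris
268 (1969).

\bibitem{FF} B. Feigin and E. Frenkel, Affine Kac--Moody algebras at the
critical level and Gelfand--Dikii algebras, Internat. J. Modern Phys. A 7,
Suppl. 1A (1992).

\bibitem{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, Gaudin model, Bethe
ansatz and critical level, Comm. Math. Phys. 166 (1994).

\bibitem{FFT} B. Feigin, E. Frenkel and V. Toledano Laredo, Gaudin models
with irregular singularities, Adv. Math. 223 (2010).

\bibitem{FM} V. Futorny and A. Molev, Quantization of the shift of argument
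subalgebras in type $A$, Adv. Math. 285 (2015).

\bibitem{GR} I. Gelfand and V. Retakh, Noncommutative Vieta theorem and
symmetric functions, in: The Gelfand Mathematical Seminars 1993--1995,
Birkh\"auser, 1996.

\bibitem{IS} Y. Ikeda and G. Sharygin, The argument shift method in
universal enveloping algebra $U\mathfrak{gl}_d$, J. Geom. Phys. 195 (2024).

\bibitem{KV} M. Kashiwara and M. Vergne, The Campbell--Hausdorff formula
and invariant hyperfunctions, Invent. Math. 47 (1978).

\bibitem{MF} A. Mishchenko and A. Fomenko, Euler equations on
finite-dimensional Lie groups, Math. USSR-Izv. 12 (1978).

\bibitem{Mol1} A. Molev, Center at the critical level for centralizers in
type $A$, J. Algebra 566 (2021).

\bibitem{Mol2} A. Molev, Casimir elements and Sugawara operators for Takiff
algebras, J. Math. Phys. 62 (2021).

\bibitem{MY} A. Molev and O. Yakimova, Quantisation and nilpotent limits of
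Mishchenko--Fomenko subalgebras, Represent. Theory 23 (2019).

\bibitem{NO} M. Nazarov and G. Olshanski, Bethe subalgebras in twisted
Yangians, Comm. Math. Phys. 178 (1996).

\bibitem{Ols} G. Olshanski, Generalized symmetrization in enveloping
algebras, Transform. Groups 2 (1997).

\bibitem{Ryb} L. Rybnikov, The argument shift method and the Gaudin model,
Funct. Anal. Appl. 40 (2006).

\bibitem{Sch} T. Schedler, A Hopf algebra quantizing a necklace Lie algebra
canonically associated to a quiver, Int. Math. Res. Not. (2005), no.~12,
725--760.

\bibitem{Tar} A. Tarasov, On some commutative subalgebras of the universal
enveloping algebra of the Lie algebra $\mathfrak{gl}(n,\mathbb C)$, Sb.
Math. 191 (2000).

\bibitem{Tur} V. Turaev, Skein quantization of Poisson algebras of loops on
surfaces, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\bibitem{Ves} A. Veselov, Yang--Baxter maps and integrable dynamics, Phys.
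Lett. A 314 (2003).

\bibitem{Vin} E. Vinberg, On certain commutative subalgebras of a universal
enveloping algebra, Math. USSR-Izv. 36 (1991).

\bibitem{Yak} O. Yakimova, Commutative subalgebras of $U(\mathfrak q)$ of
maximal transcendence degree, Math. Res. Lett. 28 (2021).

\end{thebibliography}

\end{document}
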